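\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hf}{\operatorname{Hf}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zeros of hafnians of monotone arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zeros of the polynomial
$$
\Hf(zJ+A)=\sum_{M}\prod_{\{i,j\}\in M}(z+a_{ij}),
$$
where $M$ runs over the perfect matchings of $\{1,\dots,N\}$. Haglund conjectured in 2000 that these zeros are real if the real array $A$ is monotone along its hooks, and he proved this when the entries of $A$ take two values. We prove it, for every $N$, when only the entries $a_{i,i+1}$ are required to take two values. More generally, we prove it when $A$ is constant on two complementary diagonal blocks and has an arbitrary monotone off-diagonal block. This follows from two closure theorems: real-rootedness is preserved by ordinal sums of arrays and by framing an array with a monotone matrix. We also prove the conjecture for all arrays of size $N=6$. The general case $N\ge 8$ remains open.
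\end{abstract}

\maketitle

\section{Introduction}
The following theorem was conjectured by Haglund, Ono and Wagner \cite{HOW} and proved by Br\"and\'en, Haglund, Visontai and Wagner. We write $J$ for a matrix of ones.

\begin{Theo}[Monotone column permanent theorem, \cite{BHVW}]\label{mcp}
If $B$ is a real square matrix with nondecreasing columns, then $\per(zJ+B)$ has only real zeros.
\end{Theo}

The permanent is a sum over the perfect matchings of a complete bipartite graph. In \cite{Hag}, Haglund proposed a companion statement for the complete graph $K_N$. By an \emph{array of size $N$} we mean a family $A=(a_{ij})$, $1\le i\ne j\le N$, with $a_{ij}=a_{ji}$. A real array is \emph{monotone} if all its hooks are nondecreasing:
$$
a_{1i}\le\dots\le a_{i-1,i}\le a_{i,i+1}\le\dots\le a_{iN},\qquad 1\le i\le N .
$$
(Nonincreasing hooks are reduced to this case by reversing the labels.) Put
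\begin{equation}\label{defH}
H_A(z)=\sum_{M}\prod_{\{i,j\}\in M}(z+a_{ij}),
\end{equation}
where $M$ runs over the matchings of $K_N$ with $\lfloor N/2\rfloor$ edges. Thus $H_A=1$ for $N\le 1$, and for even $N$ the polynomial $H_A$ is the hafnian $\Hf(zJ+A)$.

\begin{Conj}[Monotone hook hafnian conjecture, \cite{Hag}]\label{conj}
If $A$ is a monotone array of even size, then $H_A$ has only real zeros.
\end{Conj}

Haglund proved the conjecture for threshold graphs, that is, for monotone arrays of zeros and ones, and he supported it with further special cases and with computations. To our knowledge it is still open. The proof of Theorem \ref{mcp} passes from zeros and ones to real entries by treating each column separately, with a variable of its own. In a hafnian each entry belongs to two hooks, and the direct multivariate analogue is false (see Remark \ref{nomult}).

We do not prove Conjecture \ref{conj} in full. Our aim is to prove it for a large class of arrays of every size, and for all arrays of size $6$. The main tool is the first order differential operator
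\begin{equation}\label{oper}
\Lambda_d^u=(1-u^2)\frac{\partial}{\partial u}+d\,u .
\end{equation}
In Section \ref{sop} we show that, after a rescaling which involves square roots of the entries, adding a lowest and a highest vertex to certain arrays acts on the hafnian as a sum of two operators of this form. That sum creates no zeros in the right half-plane. Insertion recurrences written as first order operators also drive the proof of Theorem \ref{mcp} in \cite{BHVW}, with a different operator and a different domain.

In Section \ref{ssum} we consider ordinal sums. Let $C$ and $D$ be real arrays and let $g$ be a real number. The array $C\oplus_gD$ is obtained by listing the vertices of $C$ before those of $D$, and giving the value $g$ to every entry that joins a vertex of $C$ to a vertex of $D$.

\begin{Theo}\label{tsum}
Assume that all the entries of $C$ are at most $g$ and all the entries of $D$ are at least $g$. If $H_C$ and $H_D$ have only real zeros, then so has $H_{C\oplus_gD}$.
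\end{Theo}

In Section \ref{sframe} we consider frames. Let $C$ be a real array of size $m\ge0$, let $B$ be a real $r\times s$ matrix, and let $x\le y$. The corresponding \emph{frame} is the array of size $r+m+s$ given in block form by
\begin{equation}\label{frame}
A=\begin{pmatrix} xJ& xJ& B\\ xJ& C& yJ\\ B^T& yJ& yJ\end{pmatrix},
\end{equation}
where the diagonal is ignored. Our main result is the following.

\begin{Theo}\label{tframe}
Assume that the entries of $B$ and $C$ lie in $[x,y]$ and that the rows and columns of $B$ are nondecreasing. If $H_C$ has only real zeros, then so has $H_A$, where $A$ is the frame \eqref{frame}.
\end{Theo}

The case $m=0$ already gives a class which is easy to recognize.

\begin{Cor}\label{csplit}
Let $A$ be a monotone array of size $N\ge2$, and assume that for some $r$, $1\le r\le N-1$,
\begin{equation}\label{split}
a_{12}=a_{23}=\dots=a_{r-1,r},\qquad a_{r+1,r+2}=\dots=a_{N-1,N}.
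\end{equation}
Then $H_A$ has only real zeros. In particular, Conjecture \ref{conj} holds whenever the entries $a_{i,i+1}$, $1\le i<N$, take at most two values.
\end{Cor}

This contains the theorem on threshold graphs. For even $N\ge4$ and $r=N/2$, the arrays in Corollary \ref{csplit} form a face of dimension $N^2/4+2$ of the cone of monotone arrays, whose dimension is $N(N-1)/2$. For $N=4$ this face is the whole cone.

In Section \ref{ssix} we settle the next even size, by an interlacing argument which is independent of the previous results.

\begin{Theo}\label{tsix}
Conjecture \ref{conj} holds for $N=6$.
\end{Theo}

The operations in Theorems \ref{tsum} and \ref{tframe} take monotone arrays to monotone arrays, and they can be iterated in any order. Together with Remark \ref{rpar} below, which deals with odd sizes, the results above give the following.

\begin{Cor}\label{cclass}
The polynomial $H_A$ has only real zeros for every array $A$ obtained from monotone arrays of size at most $6$ by finitely many ordinal sums and frames satisfying the conditions on the entries in Theorems \ref{tsum} and \ref{tframe}.
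\end{Cor}

\section{Preliminaries}
We write
$$
\HH=\{u\in\CC:\Im u>0\},\qquad \Pi=\{u\in\CC:\Re u>0\},
$$
and $e_k$ denotes the $k$-th elementary symmetric polynomial. Square roots are always principal. To prove that a real polynomial has only real zeros, it suffices to show that it does not vanish in $\HH$. The leading coefficient of $H_A$ depends only on $N$, so the arrays of a given size for which $H_A$ has only real zeros form a closed set.

We need the Grace--Walsh--Szeg\H{o} theorem for half-planes (see \cite[Section 3.4]{RS}).

\begin{Theo}\label{gws}
Let $\Omega$ be an open half-plane. If $\sum_{k=0}^n\kappa_ku^k\ne0$ for all $u\in\Omega$, then
$$
\sum_{k=0}^n\kappa_k\binom nk^{-1}e_k(u_1,\dots,u_n)\ne0
\qquad\text{for all } u_1,\dots,u_n\in\Omega .
$$
\end{Theo}

Since $\Omega$ is convex, there is no need to assume $\kappa_n\neq0$.

The next lemma explains how these symmetric sums arise. Let $G$ be a complete graph or a complete bipartite graph, with real weights $a_e$ on its edges, and let $n$ be the largest size of a matching in $G$. Denote by $m_k(G)$ the number of matchings with $k$ edges, and put
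\begin{equation}\label{defmu}
\mu_k(z)=\sum_{|M|=k}\ \prod_{e\in M}(z+a_e),\qquad 0\le k\le n .
\end{equation}
We write $\mu_k^C$ or $\mu_k^B$ when the weights are given by an array $C$ or by a rectangular matrix $B$.

\begin{Lem}\label{aver}
Write $\mu_n(z)=m_n(G)\prod_{i=1}^n(z+\lambda_i)$. Then
\begin{equation}\label{eaver}
\mu_k(z)=m_k(G)\binom nk^{-1}e_k(z+\lambda_1,\dots,z+\lambda_n),\qquad 0\le k\le n .
\end{equation}
Moreover, every real $\lambda_i$ lies between the smallest and the largest weight.
\end{Lem}

\begin{proof}
By symmetry, all the matchings with $k$ edges are contained in the same number of matchings with $n$ edges. Double counting shows that this number is $\binom nk m_n(G)/m_k(G)$. Hence the coefficient of $t^{n-k}$ in $\mu_n(z+t)$ is
$$
\binom nk\frac{m_n(G)}{m_k(G)}\,\mu_k(z).
$$
The factorization of $\mu_n$ shows that it is also $m_n(G)e_k(z+\lambda_1,\dots,z+\lambda_n)$, and \eqref{eaver} follows. If a real number $\lambda$ is smaller than all the weights, or larger than all of them, then the terms of $\mu_n(-\lambda)$ are nonzero and have the same sign.
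\end{proof}

Theorem \ref{mcp} will be used in the following rectangular form.

\begin{Lem}\label{rect}
Let $B$ be a real $r\times s$ matrix with nondecreasing rows and columns, and let $n=\min\{r,s\}$. Then $\mu_n^B$ has only real zeros.
\end{Lem}

\begin{proof}
Transposing if necessary, assume $r\ge s$. Append $r-s$ columns of zeros to $B$ and call the result $B'$. Then $\per(zJ+B')=(r-s)!\,z^{r-s}\mu_s^B(z)$, and Theorem \ref{mcp} applies to $B'$.
\end{proof}

\begin{Rem}\label{rpar}
Let $A$ have odd size, and let $A'$ be obtained by adding one vertex all of whose entries are equal to $g$. In a perfect matching, the new vertex is paired with the vertex that the other edges leave uncovered. Therefore
$$
H_{A'}(z)=(z+g)H_A(z).
$$
If $A$ is monotone, $g$ is large and the new vertex is placed last, then $A'$ is monotone. So Conjecture \ref{conj} for size $N$ implies the same statement for size $N-1$.
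\end{Rem}

Finally, we record three identities for the hafnian $\Hf(b)$ of a complex array $b$ on a vertex set $V$ of even size. If all the entries at one vertex are multiplied by a number, then the hafnian is multiplied by that number. Next, writing $\partial_{ij}=\partial/\partial b_{ij}$, expansion at a vertex gives
\begin{equation}\label{euler}
\sum_{j\ne i}b_{ij}\,\partial_{ij}\Hf(b)=\Hf(b),\qquad i\in V .
\end{equation}
Lastly, if the array is extended to two new vertices $v,v'$, the new hafnian is
\begin{equation}\label{insert}
b_{vv'}\Hf(b)+\sum_{\{i,j\}\subset V}(b_{iv}b_{jv'}+b_{jv}b_{iv'})\,\partial_{ij}\Hf(b).
\end{equation}
Indeed, $v$ and $v'$ are matched either to each other or to two vertices $i,j\in V$, and $\partial_{ij}\Hf(b)$ is the hafnian on $V\setminus\{i,j\}$.

\section{A first order differential operator}\label{sop}
We begin with the property of the operator \eqref{oper} that we need.

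\begin{Lem}\label{lpos}
Let $p$ be a complex polynomial with no zeros in $\Pi$. Then
$$
\Re\frac{\Lambda_d^up(u)}{p(u)}\ge(d-\deg p)\Re u,\qquad u\in\Pi .
$$
\end{Lem}

\begin{proof}
Let $-c_1,\dots,-c_l$ be the zeros of $p$, so that $l=\deg p$ and $\Re c_k\ge0$. Then
$$
\frac{\Lambda_d^up(u)}{p(u)}=d\,u+\sum_{k=1}^l\frac{1-u^2}{u+c_k}
=(d-l)u+\sum_{k=1}^l\frac{1+c_ku}{u+c_k},
$$
and
$$
\Re\frac{1+c_ku}{u+c_k}=\frac{(1+|c_k|^2)\Re u+(1+|u|^2)\Re c_k}{|u+c_k|^2}>0 .
$$
\end{proof}

We now introduce a family of hafnians on which these operators act. Fix a real array $C=(c_{ij})$ on a set $I$ of $m\ge0$ vertices. Let $r,s\ge0$ be such that $r+m+s$ is even, and take two further sets $L$ and $U$, with $r$ and $s$ vertices. Let $F_{r,s}^C(\xi,\eta,w)$ be the hafnian of the array on $L\cup I\cup U$ given by
\begin{equation}\label{model}
\begin{pmatrix} J&\xi J& wJ\\ \xi J& \xi^2(J-C)+\eta^2C&\eta J\\ wJ&\eta J& J\end{pmatrix}.
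\end{equation}
Each entry is homogeneous in $(\xi,\eta)$, with degree equal to the number of its endpoints in $I$. Hence $F^C_{r,s}$ is homogeneous of degree $m$ in $(\xi,\eta)$. Its degree in $w$ is at most $\min\{r,s\}$. We set
$$
f_{r,s}^C(t,w)=F_{r,s}^C(t,1,w).
$$

\begin{Lem}\label{lrec}
We have
\begin{equation}\label{erec}
f^C_{r+1,s+1}=\bigl(\Lambda^w_{r+s+1}+\Lambda_m^t\bigr)f^C_{r,s}.
\end{equation}
\end{Lem}

\begin{proof}
Denote the entries of \eqref{model} by $b_{ij}$, and add a vertex $v$ to $L$ and a vertex $v'$ to $U$. For an old edge $\{i,j\}$, put $\nu_{ij}=b_{iv}b_{jv'}+b_{jv}b_{iv'}$, and let $\epsilon_{ij}$ be the number of its endpoints in $L\cup U$. These quantities depend on the type of the edge as follows:
$$
\begin{array}{c|c|c|c|c}
\text{type}& b_{ij}&\nu_{ij}&\epsilon_{ij}&\nu_{ij}-\epsilon_{ij}wb_{ij}\\ \hline
LL&1&2w&2&0\\
UU&1&2w&2&0\\
LU&w&1+w^2&2&1-w^2\\
LI&\xi&\eta+w\xi&1&\eta\\
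IU&\eta&\xi+w\eta&1&\xi\\
II&(1-c_{ij})\xi^2+c_{ij}\eta^2&2\xi\eta&0&2\xi\eta
\end{array}
$$
In every row, the last column equals $\mathcal Db_{ij}$, where
$$
\mathcal D=(1-w^2)\frac{\partial}{\partial w}+\eta\frac{\partial}{\partial\xi}+\xi\frac{\partial}{\partial\eta}.
$$
Adding the identities \eqref{euler} over $i\in L\cup U$, we get
$$
\sum_{\{i,j\}}\epsilon_{ij}b_{ij}\,\partial_{ij}\Hf(b)=(r+s)\Hf(b).
$$
Since $b_{vv'}=w$, formula \eqref{insert} and the chain rule yield
$$
F^C_{r+1,s+1}=(r+s+1)\,w\,F^C_{r,s}+\mathcal DF^C_{r,s}.
$$
By homogeneity, at $(\xi,\eta)=(t,1)$ we have $\partial_\eta F^C_{r,s}=mf^C_{r,s}-t\,\partial_tf^C_{r,s}$. This gives \eqref{erec}.
\end{proof}

\begin{Cor}\label{cstab}
If $f^C_{r,s}$ has no zeros in $\Pi\times\Pi$, then neither has $f^C_{r+1,s+1}$.
\end{Cor}

\begin{proof}
Fix $(t,w)\in\Pi\times\Pi$ and apply Lemma \ref{lpos} in each variable separately. The degree of $f_{r,s}^C$ is at most $m$ in $t$ and at most $r+s$ in $w$. Hence \eqref{erec} gives
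$$
\Re\frac{f^C_{r+1,s+1}(t,w)}{f^C_{r,s}(t,w)}\ge\Re w>0 .
$$
\end{proof}

When $m=0$ there is no dependence on $t$, and we write simply $f_{r,s}(w)$. For instance, $f_{1,1}=w$ and $f_{2,2}=2w^2+1$.

\begin{Cor}\label{ctwo}
If $r+s$ is even, then $f_{r,s}$ has no zeros in $\Pi$.
\end{Cor}

\begin{proof}
If $r=0$ or $s=0$, then $f_{r,s}$ is a positive constant. The general case follows from Corollary \ref{cstab} by induction on $\min\{r,s\}$.
\end{proof}

\section{Ordinal sums}\label{ssum}
The polynomial of an ordinal sum is a polarization of the polynomial of two constant blocks. A comparable polarization step, for a different matching polynomial, is used by Perales in \cite[Lemma 7]{Per}.

\begin{proof}[Proof of Theorem \ref{tsum}]
Let $p$ and $q$ be the sizes of $C$ and $D$, and write $A=C\oplus_gD$. The proof has three steps.

\medskip
\noindent\textit{Step 1.} We may assume that $p+q$ is even, that the entries of $C$ are less than $g$, and that the entries of $D$ are greater than $g$.

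\begin{proof}[Proof of Step 1]
If $p+q$ is odd, add a vertex with all entries equal to $g$ to whichever of $C$ and $D$ has odd size. By Remark \ref{rpar}, this multiplies both the polynomial of that summand and $H_A$ by $z+g$, and the hypotheses still hold. Next, replace $C$ by $C-\varepsilon J$ and $D$ by $D+\varepsilon J$, with $\varepsilon>0$. This translates the zeros of $H_C$ and $H_D$, and the original case is recovered as $\varepsilon\to0$.
\end{proof}

Let $\mathcal E$ be the set of pairs $(i,j)$ of nonnegative integers with $p-2i=q-2j\ge0$, and define
$$
W(X,Y)=\sum_{(i,j)\in\mathcal E}(p-2i)!\,m_i(K_p)\,m_j(K_q)\,X^iY^j .
$$

\medskip
\noindent\textit{Step 2.} If $X\in\HH$ and $Y\in-\HH$, then $W(X,Y)\ne0$.

\begin{proof}[Proof of Step 2]
A perfect matching of the $p+q$ vertices consists of $i$ edges in the first block, $j$ edges in the second block, and a bijection between the remaining vertices of the two blocks. So $W$ is the hafnian with entries $X$ in the first block, $Y$ in the second, and $1$ between them. Taking out a factor $\sqrt X$ or $\sqrt Y$ at each vertex, we obtain
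$$
W(X,Y)=(\sqrt X)^p(\sqrt Y)^q\,f_{p,q}\Bigl(\frac1{\sqrt X\sqrt Y}\Bigr).
$$
The argument of $\sqrt X\sqrt Y$ lies in $(-\pi/2,\pi/2)$, so Corollary \ref{ctwo} applies.
\end{proof}

\medskip
\noindent\textit{Step 3.} If $z\in\HH$, then $H_A(z)\ne0$.

\begin{proof}[Proof of Step 3]
Put $u=z+g$, $n=\lfloor p/2\rfloor$ and $n'=\lfloor q/2\rfloor$. Let $-\lambda_1,\dots,-\lambda_n$ be the zeros of $H_C$, and let $-\lambda'_1,\dots,-\lambda'_{n'}$ be those of $H_D$. They are real, and Lemma \ref{aver} gives $\lambda_k<g<\lambda'_l$. Since $\Im(1/u)<0$,
$$
X_k=\frac{z+\lambda_k}{u}=1+\frac{\lambda_k-g}{u}\in\HH,\qquad
Y_l=\frac{z+\lambda'_l}{u}\in-\HH .
$$
Decomposing the matchings as in Step 2 and using \eqref{eaver}, we find
\begin{align*}
\frac{H_A(z)}{u^{(p+q)/2}}
&=\sum_{(i,j)\in\mathcal E}(p-2i)!\,\frac{\mu_i^C(z)}{u^i}\,\frac{\mu_j^D(z)}{u^j}\\
&=\sum_{(i,j)\in\mathcal E}(p-2i)!\,m_i(K_p)\,m_j(K_q)\,
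\frac{e_i(X_1,\dots,X_n)}{\binom ni}\,\frac{e_j(Y_1,\dots,Y_{n'})}{\binom{n'}j}.
\end{align*}
Apply Theorem \ref{gws} to $W$ in the variable $X$, for each fixed $Y\in-\HH$. Then apply it in the variable $Y$, with $X_1,\dots,X_n$ fixed. By Step 2, the last sum is not zero.
\end{proof}

Hence all the zeros of $H_A$ are real.
\end{proof}

\section{Frames}\label{sframe}
For frames we need Corollary \ref{cstab} with $m>0$. Its starting values are provided by Theorem \ref{tsum}.

\begin{proof}[Proof of Theorem \ref{tframe}]
The proof has three steps.

\medskip
\noindent\textit{Step 1.} We may assume that $x=0$, $y=1$, and that $r+m+s$ is even.

\begin{proof}[Proof of Step 1]
If $x=y$, then $H_A$ is a multiple of a power of $z+x$. Otherwise, apply the map $a\mapsto(a-x)/(y-x)$ to all the entries, which changes the zeros by a real affine map. If $r+m+s$ is odd, append to $B$ a last column with all entries equal to $y$. The new frame satisfies the hypotheses, and its polynomial is $(z+y)H_A(z)$ by Remark \ref{rpar}.
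\end{proof}

\medskip
\noindent\textit{Step 2.} The polynomial $f^C_{r,s}$ has no zeros in $\Pi\times\Pi$.

\begin{proof}[Proof of Step 2]
By Corollary \ref{cstab}, it suffices to treat the cases $s=0$ and $r=0$. If $s=0$, let $E=O\oplus_0C$, where $O$ is the array of zeros of size $r$. If $r=0$, let $E=C\oplus_1J$, where $J$ has size $s$. In both cases Theorem \ref{tsum} and Lemma \ref{aver} give
$$
H_E(z)=\kappa\prod_{k}(z+\theta_k),\qquad \kappa>0,\quad 0\le\theta_k\le1 .
$$
It follows that
$$
\Hf\bigl(X(J-E)+YE\bigr)=\kappa\prod_k\bigl((1-\theta_k)X+\theta_kY\bigr),
$$
because both sides are homogeneous of the same degree and they agree at $(X,Y)=(z,z+1)$. Now multiply the entries of \eqref{model} by $\xi$ at each vertex of $L$ and by $\eta$ at each vertex of $U$. The result is the array $\xi^2(J-E)+\eta^2E$. Therefore
$$
t^rf^C_{r,s}(t,w)=\kappa\prod_k\bigl((1-\theta_k)t^2+\theta_k\bigr).
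$$
For $t\in\Pi$ we have $t^2\notin(-\infty,0]$, so no factor vanishes.
\end{proof}

\medskip
\noindent\textit{Step 3.} If $z\in\HH$, then $H_A(z)\ne0$.

\begin{proof}[Proof of Step 3]
Put $\xi=\sqrt z$ and $\eta=\sqrt{z+1}$. Both have argument in $(0,\pi/2)$, so $t=\xi/\eta\in\Pi$. For every real $c$ we have
\begin{equation}\label{conv}
z+c=(1-c)\xi^2+c\,\eta^2 .
\end{equation}
In $zJ+A$, take out a factor $\xi$ at each of the first $r$ vertices and a factor $\eta$ at each of the last $s$ vertices. By \eqref{conv}, what remains is the array \eqref{model} with the block $wJ$ replaced by $(zJ+B)/(\xi\eta)$.

Let $n=\min\{r,s\}$, and classify the perfect matchings by their edges between $L$ and $U$. Once $k$ such edges have been chosen, the rest of the matching contributes $\kappa_k=F^C_{r-k,s-k}(\xi,\eta,0)$, whichever edges they are. Hence
\begin{align}
F^C_{r,s}(\xi,\eta,w)&=\sum_{k=0}^n\kappa_k\,m_k(K_{r,s})\,w^k,\label{diag}\\
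H_A(z)&=\xi^r\eta^s\sum_{k=0}^n\kappa_k\,\frac{\mu_k^B(z)}{(\xi\eta)^k}.\label{pol}
\end{align}
By Lemmas \ref{rect} and \ref{aver}, the zeros of $\mu_n^B$ are $-\lambda_1,\dots,-\lambda_n$ with $0\le\lambda_i\le1$. Then \eqref{conv} shows that
$$
w_i=\frac{z+\lambda_i}{\xi\eta}=(1-\lambda_i)\,t+\frac{\lambda_i}{t}\in\Pi .
$$
Using \eqref{eaver}, we rewrite \eqref{pol} as
$$
H_A(z)=\xi^r\eta^s\sum_{k=0}^n\kappa_k\,m_k(K_{r,s})\binom nk^{-1}e_k(w_1,\dots,w_n).
$$
The polynomial \eqref{diag} equals $\eta^mf_{r,s}^C(t,w)$, so by Step 2 it does not vanish for $w\in\Pi$. Theorem \ref{gws} now gives $H_A(z)\ne0$.
\end{proof}

Hence all the zeros of $H_A$ are real.
\end{proof}

\begin{proof}[Proof of Corollary \ref{csplit}]
In a monotone array, $a_{ij}\le a_{kl}$ whenever $i<j$, $k<l$, $i\le k$ and $j\le l$. So $x=a_{12}$ and $y=a_{N-1,N}$ are the smallest and the largest entries. By \eqref{split}, $x\le a_{ij}\le a_{r-1,r}=x$ for $i<j\le r$, and likewise $a_{ij}=y$ for $r<i<j$. Thus $A$ is a frame with $m=0$, and Theorem \ref{tframe} applies.

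The sequence $(a_{i,i+1})_i$ is nondecreasing. If it takes at most two values, then \eqref{split} holds with $r$ equal to the last index $i$ for which $a_{i,i+1}=x$.
\end{proof}

\begin{Rem}
When $m=0$ and $r=s$ there is an explicit formula. Normalize $x=-1$ and $y=1$. Then
$$
H_A(z)=\sum_{r-k\ \mathrm{even}}\mu_k^B(z)\,\bigl((r-k-1)!!\bigr)^2(z^2-1)^{(r-k)/2},
$$
whereas $\per((z+\zeta)J+B)=\sum_k\mu_k^B(z)(r-k)!\,\zeta^{r-k}$. The mean of $\cos^l\theta$ on $[0,\pi]$ is $((l-1)!!)^2/l!$ for even $l$ and $0$ for odd $l$. Hence
$$
H_A(z)=\frac1\pi\int_0^\pi\per\bigl((z+\sqrt{z^2-1}\cos\theta)J+B\bigr)\,d\theta .
$$
By Laplace's integral, $H_A$ is the image of $\per(zJ+B)$ under the linear map that sends $z^k$ to the $k$-th Legendre polynomial. Chasse \cite{Cha}, building on work of Iserles and Saff \cite{IS}, proved that this map preserves the property of having all zeros in $(-1,1)$. Together with Theorem \ref{mcp} and continuity, this gives a second proof of this special case.
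\end{Rem}

\begin{Rem}\label{nomult}
The result proved in \cite{BHVW} is stronger than Theorem \ref{mcp}: $\per(z_j+b_{ij})\ne0$ whenever all the $z_j$ lie in $\HH$. The corresponding statement for $\Hf(z_{\max\{i,j\}}+a_{ij})$ fails for $N=4$. If $a_{34}=1$ and the other entries are $0$, this hafnian is $z_2(z_4+1)+2z_3z_4$, which vanishes at $(z_2,z_3,z_4)=(3+i,-2+i,i)$.
\end{Rem}

\section{The case $N=6$}\label{ssix}
We expand the hafnian at the last vertex and show that the partial sums of the five minors interlace. All the sign information comes from the following lemma.

\begin{Lem}\label{lquad}
Let $s_1<s_2<s_3$ and $t_1>t_2>t_3$ be real numbers, and put
$$
\sigma_i=z+s_i,\qquad c_i=z+t_i,\qquad P(z)=\sigma_1c_1+\sigma_2c_2+\sigma_3c_3 .
$$
\begin{enumerate}
\item $P$ has two real zeros $z_-<z_+$. The sums $e_1(\sigma)$ and $e_1(c)$ are positive at $z_+$ and negative at $z_-$.
\item If, in addition, $t_2\le s_1$ and $t_1\le s_2$, then $2e_2(\sigma)+\sigma_3e_1(c)\le0$ at $z_-$.
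\end{enumerate}
\end{Lem}

\begin{proof}
We have
$$
3P=e_1(\sigma)e_1(c)+\sum_{i<j}(s_i-s_j)(t_i-t_j),
$$
and the last sum is a negative constant. So $P$ is negative at the zeros of the increasing linear functions $e_1(\sigma)$ and $e_1(c)$. This proves (1).

For (2), evaluate everything at $z_-$. Suppose first that $\sigma_2\ge0$. Then $\sigma_3>0$ and $\sigma_1<-(\sigma_2+\sigma_3)$. Hence
$$
e_2(\sigma)<\sigma_2\sigma_3-(\sigma_2+\sigma_3)^2<0,
$$
and also $\sigma_3e_1(c)<0$.

Suppose now that $\sigma_2<0$. Then $c_1\le\sigma_2<0$ and $c_3<c_2\le\sigma_1<0$. Since $P=0$,
$$
-\sigma_3c_3=\sigma_1c_1+\sigma_2c_2\ge2\sigma_1\sigma_2>0 .
$$
Thus $\sigma_3>0$, and $2e_2(\sigma)\le2\sigma_1\sigma_2\le-\sigma_3c_3\le-\sigma_3e_1(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsix}]
Replacing $a_{ij}$ by $a_{ij}+\varepsilon(i+j)$ and letting $\varepsilon\to0^+$, we may assume that the hooks are strictly increasing. Write $b_{ij}=z+a_{ij}$. For $1\le i\le5$, let $p_i(z)$ be the hafnian of $b$ on $\{1,\dots,5\}\setminus\{i\}$. It is a quadratic polynomial with leading coefficient $3$. For $1\le h\le4$, put
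$$
P_h=\sum_{i>h}p_i,\qquad R_h=\sum_{i\le h}p_i,\qquad S=P_h+R_h .
$$
The sum $S$ does not depend on $h$. We also write
$$
c=(b_{23},b_{13},b_{12}),\qquad \alpha=(b_{14},b_{24},b_{34}),\qquad \beta=(b_{15},b_{25},b_{35}).
$$
For real $z$, the vector $c$ is strictly decreasing, $\alpha$ and $\beta$ are strictly increasing, and
\begin{equation}\label{ineq}
c_2\le\alpha_1,\qquad c_1\le\alpha_2,\qquad \alpha_i\le\beta_i\le b_{45}.
\end{equation}
The proof has three steps.

\medskip
\noindent\textit{Step 1.} $P_4$ has two real zeros $z_-<z_+$, and $R_4(z_-)\le0<R_4(z_+)$.

\begin{proof}[Proof of Step 1]
For $1\le j\le4$, let $d_j$ be the sum of the three entries of $b$ on $\{1,2,3,4\}\setminus\{j\}$. Then
$$
R_4=\sum_{j=1}^4b_{j5}\,d_j .
$$
Expand $P_4=b_{12}b_{34}+b_{13}b_{24}+b_{14}b_{23}$ at the vertex $j$. The entries at $j$ increase strictly and their cofactors decrease strictly, so Part (1) of Lemma \ref{lquad} applies for each $j$. It shows that $P_4$ has two real zeros, and that every $d_j$ is positive at $z_+$ and negative at $z_-$.

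For $j=1$ it also gives $b_{12}+b_{13}+b_{14}>0$ at $z_+$. Hence $b_{j5}\ge b_{14}>0$ at that point for all $j\le 4$, and $R_4(z_+)>0$.

At $z_-$, the inequalities \eqref{ineq} and $d_j<0$ give
$$
R_4\le\alpha_1d_1+\alpha_2d_2+\alpha_3d_3+\alpha_3d_4=P_4+2e_2(\alpha)+\alpha_3e_1(c).
$$
This is at most $0$ by Part (2) of Lemma \ref{lquad} with $\sigma=\alpha$.
\end{proof}

\medskip
\noindent\textit{Step 2.} $P_3$ has two real zeros $z_-<z_+$, and $R_3(z_-)\le0<R_3(z_+)$.

\begin{proof}[Proof of Step 2]
Put $\sigma=(\alpha+\beta)/2$ and $\delta=(\beta-\alpha)/2$, so that $\delta_i\ge0$. Then
$$
P_3=2\sum_{i=1}^3\sigma_ic_i,\qquad R_3=b_{45}e_1(c)+\sum_{i\ne j}\alpha_i\beta_j ,
$$
and both parts of Lemma \ref{lquad} apply to $\sigma$ and $c$. We have
$$
\sum_{i\ne j}\alpha_i\beta_j=2e_2(\sigma)-2e_2(\delta)\le 2e_2(\sigma).
$$
Since $b_{45}\ge\sigma_3$ and $e_1(c)<0$ at $z_-$, we get $R_3\le\sigma_3e_1(c)+2e_2(\sigma)\le0$ there.

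At $z_+$ we have $e_1(c)>0$, so $c_1>0$, and then $\alpha_2$, $\alpha_3$ and $b_{45}$ are positive. If $\alpha_1\ge0$, it follows that $R_3>0$. If $\alpha_1<0$, then $c_3<c_2\le\alpha_1$ gives
$$
\alpha_3>\alpha_2\ge c_1>-c_2-c_3>-2\alpha_1 .
$$
In particular, the sum of any two of the $\alpha_i$ is positive. Using $\beta_j\ge\alpha_j$, we obtain
$$
\sum_{i\ne j}\alpha_i\beta_j\ge2e_2(\alpha)=\alpha_2(\alpha_3+2\alpha_1)+\alpha_3(\alpha_2+2\alpha_1)>0,
$$
and again $R_3>0$.
\end{proof}

\medskip
\noindent\textit{Step 3.} $S$ has no zeros in $\HH$, and $T_h=P_h/S$ maps $\HH$ into $\HH$ for $1\le h\le4$.

\begin{proof}[Proof of Step 3]
Let $h=3$ or $h=4$. Since $P_h'(z_-)<0<P_h'(z_+)$, Steps 1 and 2 show that
$$
\frac{S}{P_h}=\frac5{5-h}+\frac{\rho_+}{z-z_+}+\frac{\rho_-}{z-z_-},\qquad
\rho_\pm=\frac{R_h(z_\pm)}{P_h'(z_\pm)},
$$
with $\rho_+>0$ and $\rho_-\ge0$. So $\Im(S/P_h)<0$ in $\HH$, which proves the claim for these values of $h$.

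Now consider the array $a^*_{ij}=-a_{6-i,6-j}$ on $\{1,\dots,5\}$, whose hooks are also strictly increasing. Its minors are $p_i^*(z)=p_{6-i}(-z)$, so
$$
T_h^*(z)=1-T_{5-h}(-z).
$$
By the cases $h=3,4$ for $a^*$, the functions $T_1$ and $T_2$ map $-\HH$ into $-\HH$. As they have real coefficients, they map $\HH$ into $\HH$.
\end{proof}

Finally, expansion at the vertex $6$ and summation by parts give
$$
H_A(z)=\sum_{i=1}^5(z+a_{i6})\,p_i(z)
=S(z)\Bigl(z+a_{16}+\sum_{h=1}^4(a_{h+1,6}-a_{h6})\,T_h(z)\Bigr).
$$
For $z\in\HH$, Step 3 shows that the first factor is not zero and that the second has positive imaginary part. Hence all the zeros of $H_A$ are real.
\end{proof}

\end{document}
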